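# Ising-type formulations of solvable lattice models: the elliptic gl(M|N) case and an obstruction outside type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazhanov and Sergeev rewrote the higher-spin six-vertex model as a model with two-spin interactions only. We do this for the elliptic gl(M|N) face models, in every rank and for complex spin. A limit gives the $U_q(\widehat{gl}(M|N))$ vertex models and proves the star–star relation they conjectured for $U_q(\widehat{sl}_n)$. We also show that, for generic $q$, their form of the construction cannot exist for quantum affine algebras of types other than $A_n^{(1)}$ and $A_2^{(2)}$.

## 1. Previous and new results

Bazhanov and Sergeev [BS] proved that each weight of the higher-spin $U_q(\widehat{sl}_2)$ model is a four-edge star of two-spin weights, and that the Yang–Baxter equation follows from a *star–star relation*. They proposed edge weights for $U_q(\widehat{sl}_n)$ and left the star–star relation as a conjecture for $n>3$. They also suggested that all vertex models of quantum affine algebras and superalgebras have such a formulation.

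The best related results known to me are as follows.

- **Trigonometric weights.** Bosnjak and Mangazeev [BM], following [KMMO], wrote the symmetric-tensor $R$-matrix of $U_q(\widehat{sl}_n)$ as a sum of products. Aggarwal, Borodin and Wheeler [ABW] gave a closed formula for $U_q(\widehat{sl}(M|N))$.
- **Elliptic weights.** The fused rank-one weights were computed in [DJKMO]. For the fused $A_n^{(1)}$ face models [JKMO], Kuniba [Ku] found a product formula at one value of the spectral parameter. The unfused super models are due to Okado [O] and Deguchi–Fujii [DF].
- **Higher-rank local relations.** There is an elliptic star–star relation with continuous spins [BKS]. Yamazaki [Y] studies the root-of-unity limit of its lens version. Kashaev [Ka] gives matrix star–triangle relations for the $sl_n$ chiral Potts models.

This paper proves three things.

1. One explicit elliptic edge weight, with any number of bosonic and fermionic colours, satisfies the star–star relation (Theorem 1). Its stars are the fused gl(M|N) face weights, for all symmetric fusion degrees and generic spectral parameter (Theorem 2).
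2. The conjectured relation of [BS] holds for all $n$ and extends to all gl(M|N) (Corollary 3).
3. Among Kirillov–Reshetikhin modules of untwisted quantum affine algebras, exactly the symmetric powers in type A and their duals have a formulation of the kind used in [BS] (Theorem 4).

To my knowledge, the elliptic super formulation and the classification are new. The bosonic trigonometric identity should also be obtainable from symmetries of the $R$-matrix in [BM].

The proof uses an identity of Kajihara and Noumi [KN]. Specializing such identities along both increasing and decreasing strings is an idea from [HLNR]. Splitting an $R$-matrix into two operators that exchange parameters goes back to Derkachov [De].

## 2. The model and the results

Let $[u]=\theta_1(\eta u\mid\tau)$, where $\theta_1(z+1)=-\theta_1(z)$, or let $[u]=q^u-q^{-u}$. Assume $[k]\ne0$ for nonzero integers $k$. Put
$$[u]_k=[u][u-1]\cdots[u-k+1],\qquad [k]!=[k]_k .$$

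There are colours $0,1,\dots,r$ with signs $\varepsilon_i=\pm1$, where $\varepsilon_0=1$. Of these, $M$ are *bosonic* ($\varepsilon_i=1$) and $N$ are *fermionic* ($\varepsilon_i=-1$).

Fix generic $\xi_1,\dots,\xi_r\in\mathbb C$. A *spin* is a vector $a=(a_0,\dots,a_r)$ with $a_0\in\mathbb C$ and $a_j\in\xi_j+\mathbb Z$ for $j\ge1$. Its *level* is $|a|=\sum_i\varepsilon_ia_i$. The spins of a given level form a copy of $\mathbb Z^r$. For a pair of spins put
$$k_i(a,b)=\varepsilon_i(a_i-b_i),\qquad K(a,b)=\sum_{j\ge1}k_j,\qquad \ell(a,b)=|a|-|b|=k_0+K .$$

Write $a\ge b$ if $k_j\ge0$ for all $j\ge1$. The pair is *admissible* if moreover $k_j\le1$ for every fermionic $j$. Admissibility passes to subintervals: if $(a,b)$ is admissible and $a\ge a'\ge b'\ge b$, then so is $(a',b')$.

The *boxes* of an admissible pair are the numbers in
$$B_j(a,b)=\{b_j+\varepsilon_jh:\ h=0,\dots,k_j-1\},\qquad B=\bigcup_{j\ge1}B_j .$$
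An admissible pair is *integral* if $k_0\in\mathbb Z_{\ge0}$. Then $B_0$ is defined too, and $\widehat B=B_0\cup B$ has $\ell$ elements.

Let $Y_i(a;t)=[t-a_i]$ for bosonic $i$ and $Y_i(a;t)=[t-a_i-1]^{-1}$ for fermionic $i$. The **edge weight** of an admissible pair is
$$V(a,b)=\frac{[\ell]_K}{\prod_{j\ge1}[k_j]!}\ \prod_{0\le i<j\le r}\ \prod_{t\in B_j(a,b)}\frac1{Y_i(a;t)\,Y_i(b;t+1)},\tag{1}$$
and $\overline V=1/V$. On other pairs, $V=\overline V=0$.

Given rapidities $(x,x')$ and $(y,y')$, put
$$I=x'-x,\qquad J=y'-y,\qquad u=y'-x .$$
A *face* is an array $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ whose sides $(a,b),(a,c),(b,d),(c,d)$ are admissible, with $\ell(a,b)=\ell(c,d)=I$ and $\ell(a,c)=\ell(b,d)=J$. Its two star weights are the finite sums
$$W(a,b,c,d)=\frac{V(b,d)}{V(a,c)}\sum_{|n|=|a|-u}V(a,n)V(n,b)V(n,c)\overline V(n,d),\tag{2}$$
$$\overline W(a,b,c,d)=\frac{V(a,b)}{V(c,d)}\sum_{|n|=|d|+u}V(n,d)V(c,n)V(b,n)\overline V(a,n).\tag{3}$$

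**The face model is an Ising-type model.** Take a rectangular array of faces with fixed admissible boundary, and put a spin $n$ at the centre of each face. Once one level is chosen, the rapidities fix all levels. The prefactors in (2) telescope along rows and leave a boundary factor.

Admissibility of the interior sides need not be imposed separately. Such a side is the top or left side of one face, whose edge weights force it to be ordered. It is also the bottom or right side of another face, where it is a subinterval of $(n,d)$. So, up to the boundary factor, the partition function is that of a square-lattice model with spins in $\mathbb Z^r$ and nearest-neighbour weights $V,\overline V$.

A *path* with rapidities $(x_i,x_i')_{i=1}^L$ is a sequence $(a^0,\dots,a^L)$ in which $(a^{i-1},a^i)$ is admissible with $\ell=x_i'-x_i$. The operator $R_i$ exchanges the $i$-th and $(i+1)$-st rapidity pairs. It replaces $a^i$ by $b$ with amplitude $W(a^{i-1},b,a^i,a^{i+1})$, where $(y,y')$ is the $i$-th pair and $(x,x')$ the next one.

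**Theorem 1.** For all $M\ge1$ and $N\ge0$, the following hold as identities of meromorphic functions:

- (a) the star–star relation $W=\overline W$;
- (b) the Yang–Baxter equation $R_1R_2R_1=R_2R_1R_2$.

**Theorem 2.** Let $I,J$ be positive integers and let $w=x-y$ be generic. Then $R_i$ preserves the span of the paths with integral steps.

(a) For $I=J=1$, write $\widehat B(a,c)=\{s\}$ and $\widehat B(c,d)=\{t\}$. On faces with integral sides,
$$W=\frac{[1][s-t+w]}{[1+w][s-t]}\quad(b=c),\qquad W=\frac{[w][s-t-1]}{[1+w][s-t]}\quad(b\ne c).\tag{4}$$

(b) In general, split $(x,x+I)$ into $(x,x+1),\dots,(x+I-1,x+I)$, in the order met from $a$ to $d$, and split $(y,y+J)$ likewise. On a face with integral sides, $W(a,b,c,d)$ is the partition function of the resulting $I\times J$ block of weights (4). Here the boundary from $a$ through $c$ to $d$ is any fixed chain of integral unit steps, $b$ is fixed, and all other spins are summed.

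Up to gauge, (4) are the elliptic gl(M|N) face weights of [JKMO, O, DF]. For two boxes of the same colour, $s-t=\pm1$, and the weight is $1$ or $[1-w]/[1+w]$. Part (b) says that $W$ is their symmetric fusion. The case $(M,N)=(2,0)$ is the fused eight-vertex SOS model.

For $\mathbf a,\mathbf b\in\mathbb Z^r$, put $k=\mathbf a-\mathbf b$, $K=\sum k_j$ and $Q(\mathbf a,\mathbf b)=\sum_{i<j}a_ib_j$. The weight proposed in [BS, §9] is
$$V^{BS}_X(\mathbf a,\mathbf b)=q^{2Q(\mathbf a,\mathbf b)-Q(\mathbf a,\mathbf a)-Q(\mathbf b,\mathbf b)}\Big(\frac qX\Big)^{K}\frac{(X^2;q^2)_K}{\prod_j(q^2;q^2)_{k_j}} .$$

**Corollary 3.** Theorem 1 holds with $V$ replaced by $V^{BS}_X$, $X=q^{-\ell}$, restricted to $k_j\in\{0,1\}$ for any chosen set of $N$ colours. For positive integers $I,J$, the stars on faces with integral sides are, up to gauge, the fused $U_q(\widehat{gl}(M|N))$ vertex weights. The case $N=0$ is the conjecture of [BS], with $n=r+1$.

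Theorem 4 is stated in §7.

## 3. The star–star relation

Put
$$f(z)=\frac{[z+1]}{[z]},\qquad F(X,X')=\prod_{s\in X,\ t\in X'}f(s-t),\qquad G(a,n,c)=V(a,n)V(n,c)\overline V(a,c).$$
Then
$$W=\sum_nG(a,n,c)G(n,b,d),\qquad \overline W=\sum_nG(c,n,d)G(a,b,n).\tag{5}$$

**Lemma.** Let $(a,n)$ and $(n,c)$ be admissible, with data $\ell,K,B$ and $\ell',K',B'$. Then
$$G(a,n,c)=\frac{[\ell]_K[\ell']_{K'}}{[\ell+\ell']_{K+K'}}\,F(B,B')\prod_{s\in B}\frac{[s+1-c_0]}{[s+1-n_0]}\prod_{t\in B'}\frac{[t-a_0]}{[t-n_0]}.\tag{6}$$
For $\ell\in\mathbb Z_{\ge0}$ put $v=V/[\ell]!$ and $\bar v=[\ell]!\,\overline V$. If both pairs are integral, then
$$v(a,n)\,v(n,c)\,\bar v(a,c)=F\big(\widehat B(a,n),\widehat B(n,c)\big).\tag{7}$$

*Proof.* If a fermionic colour occurs in both pairs, then $(a,c)$ is not admissible and $F$ contains $f(-1)=0$. Both sides vanish.

Otherwise $(a,c)$ is admissible, and colours $i<j$ contribute to $G$ the factor
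$$\prod_{s\in B_j(a,n)}\frac{Y_i(c;s+1)}{Y_i(n;s+1)}\ \prod_{t\in B_j(n,c)}\frac{Y_i(a;t)}{Y_i(n;t)}.$$
For $i=0$ these are the last two products in (6). Whenever $B_i$ is defined, telescoping gives, for either sign $\varepsilon_i$,
$$\frac{Y_i(a;z)}{Y_i(b;z)}=\prod_{t\in B_i(a,b)}\frac{[z-t-1]}{[z-t]}.$$
So the factor equals $F(B_j(a,n),B_i(n,c))\,F(B_i(a,n),B_j(n,c))$.

The factorials of colour $j$ contribute $[k_j+k_j']!/([k_j]![k_j']!)$. This equals $F(B_j(a,n),B_j(n,c))$: by telescoping for a boson, and trivially for a fermion. This proves (6).

For integral pairs, $[\ell]_K/[\ell]!=1/[k_0]!$. Colour $0$ can then be treated like the others, which gives (7). ∎

We use the following identity. If $A,C\subset\mathbb C$ are finite sets of equal size and no denominator vanishes, then
$$\sum_{E\subset A,\ |E|=u}F(E,A\setminus E)\,F(A\setminus E,C)=\sum_{H\subset C,\ |H|=u}F(C\setminus H,H)\,F(A,C\setminus H).\tag{8}$$
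This is [KN, Theorem 1.3] with $\delta=-1$, the $z_i$ running over $A$ and the $w_k$ over $1-C$. The subsets summed there are the complements of $E$ and $H$.

### Proof of Theorem 1(a)

**Integer parameters.** Suppose that $u$, $I-u$ and $J-u$ are integers, each at least $K(a,d)$. Then all admissible pairs occurring in (2) and (3) are integral.

Let $p$ and $m$ be the componentwise maximum and minimum of $b,c$ in the coordinates $\varepsilon_ia_i$, $0\le i\le r$. The pairs $(a,m)$ and $(p,d)$ are admissible. Put
$$A=\widehat B(a,p),\qquad C=\widehat B(m,d),\qquad Z=\widehat B(p,m)=Z_1\sqcup Z_2,$$
where $Z_1=\widehat B(p,b)=\widehat B(c,m)$ and $Z_2=\widehat B(p,c)=\widehat B(b,m)$. Since $|p|+|m|=|b|+|c|=|a|+|d|$, the sets $A$ and $C$ have equal size.

Divide both (2) and (3) by
$$v(a,b)\,v(b,d)\,\frac{[u]!\,[I-u]!\,[J-u]!}{[I+J-u]!}.$$
The term of (2) indexed by $n$ becomes
$$T(n)=v(a,n)\,\frac{v(n,b)}{v(a,b)}\,\frac{v(n,c)}{v(a,c)}\,\bar v(n,d).$$
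Put $E=\widehat B(a,n)$ and $E'=\widehat B(n,p)=A\setminus E$. By (7),
$$\frac{v(n,b)}{v(a,b)}=\frac{F(E,E'\cup Z_1)}{v(a,n)},\qquad \frac{v(n,c)}{v(a,c)}=\frac{F(E,E'\cup Z_2)}{v(a,n)},$$
$$\bar v(n,d)=\frac{F(E',Z\cup C)}{v(n,p)v(p,d)},\qquad v(a,n)v(n,p)=v(a,p)F(E,E').$$
Hence
$$T(n)=\gamma\,F(E,E')F(E',C),\qquad \gamma=\frac{F(A,Z)}{v(a,p)v(p,d)}=\frac{v(p,m)}{v(a,m)v(p,d)}.$$

For a term of (3), put $H=\widehat B(n,d)$ and $H'=\widehat B(m,n)=C\setminus H$. Now (7) gives
$$\frac{v(c,n)}{v(c,d)}=\frac{F(Z_1\cup H',H)}{v(n,d)},\qquad \frac{v(b,n)}{v(b,d)}=\frac{F(Z_2\cup H',H)}{v(n,d)},$$
$$\bar v(a,n)=\frac{F(A\cup Z,H')}{v(a,m)v(m,n)},\qquad v(m,n)v(n,d)=v(m,d)F(H',H).$$
So that term becomes
$$\frac{F(Z,C)}{v(a,m)v(m,d)}\,F(H',H)F(A,H')=\gamma\,F(H',H)F(A,H').$$

The sets $E$ that occur are the $u$-subsets of $A$ that form an upper segment in each bosonic colour. Any other $u$-subset has some $s\in E$ with $s+1\in E'$, so $F(E,E')=0$. We may therefore sum over all $u$-subsets. The same holds for $H$, with lower segments. Thus $W=\overline W$ is exactly (8).

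**Complex parameters.** Fix the integers $k_j$, $j\ge1$, on the four sides. After clearing denominators, $W-\overline W$ is an entire function of $d$, $\eta$, $u$, $I-u$ and $J-u$.

Take $\eta$ real and irrational. The function has period $2/\eta$ in each of the last three variables. It vanishes when they are large integers, and these are dense modulo $2/\eta$. So it vanishes for all real values, and hence for all complex values. Analyticity removes the restriction on $\eta$.

By (6), $G$ is homogeneous of degree zero in the brackets. The trigonometric case therefore follows by letting $\tau\to i\infty$. ∎

## 4. The Yang–Baxter equation

Define two operators on paths. Write $(a,c,d)=(a^{i-1},a^i,a^{i+1})$.

- $U_i$ exchanges $x_i$ with $x_{i+1}$, and replaces $c$ by $n$ with amplitude $G(a,n,c)$.
- $D_i$ exchanges $x_i'$ with $x_{i+1}'$, and replaces $c$ by $n$ with amplitude $G(c,n,d)$.

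The new rapidities determine the level of $n$. Sequences that are not paths count as zero. By (5) and Theorem 1(a),
$$R_i=D_iU_i=U_iD_i .$$

We show that every $U_i$ commutes with every $D_j$, and that each family satisfies the braid relation. This proves Theorem 1(b).

It suffices to compare amplitudes from a path $(a,e,c,d)$ to a path $(a,e',c',d)$. In every nonzero product below, each step of an intermediate sequence either occurs in a factor $G$ or is a subinterval of an initial or final step. So the intermediate sequences are automatically paths.

**Commutation.** Both $U_1D_2$ and $D_2U_1$ have amplitude $G(a,e',e)G(c,c',d)$. Both $U_2D_1$ and $D_1U_2$ have amplitude
$$G(e,e',c)G(e',c',c)=\frac{V(e,e')V(e',c')V(c',c)}{V(e,c)}=G(e,c',c)G(e,e',c').\tag{9}$$

**Braid relations.** Identity (9), applied to the chain $a,e',n,e$, shows that the amplitude of $U_1U_2U_1$ is
$$\sum_nG(a,n,e)G(n,c',c)G(a,e',n)=G(a,e',e)\sum_nG(e',n,e)G(n,c',c),$$
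where $|n|=|e'|-(x_3-x_2)$. The amplitude of $U_2U_1U_2$ is
$$G(a,e',e)\sum_nG(e,n,c)G(e',c',n),$$
where $|n|=|c|+(x_3-x_2)$.

Both vanish unless $(e',e)$ and $(c',c)$ are admissible. In that case the two sums are $W(e',c',e,c)$ and $\overline W(e',c',e,c)$ with $u=x_3-x_2$, so they agree.

In the same way, $D_1D_2D_1$ and $D_2D_1D_2$ have amplitudes
$$G(c,c',d)\,W(e,e',c,c')\quad\text{and}\quad G(c,c',d)\,\overline W(e,e',c,c'),$$
with $u=x_2'-x_1'$. ∎

This argument used only the star–star relation and the support of $V$. It also gives
$$U_2R_1R_2=R_1R_2U_1,\qquad U_1R_2R_1=R_2R_1U_2.\tag{10}$$

## 5. Proof of Theorem 2

**Regularity.** Brackets involving the generic $\xi_j$ do not vanish. Use $I$, $J$ and $x'-y$ as independent coordinates. Away from $[x'-y-h]=0$, $h\in\mathbb Z$, formula (2) allows poles only on the divisors $[J-h]=0$, and (3) only on $[I-h]=0$. These have no common component, so $W$ is holomorphic there.

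Now let $I,J$ be nonnegative integers. On an admissible pair with $\ell\in\mathbb Z_{\ge0}$, the weight $V$ is nonzero exactly when the pair is integral. If $(a,c)$ and $(c,d)$ are integral, the prefactors in (2) and (3) therefore force $(b,d)$ and $(a,b)$ to be integral. So integral paths span an invariant subspace. By continuity, the partition-function identity of §2 persists for integral boundaries.

**Part (a).** Here $u=1-w$. If $\widehat B(b,d)=\{z\}$ and $\ell(n,b)=w$, then (6) gives
$$G(n,b,d)=\frac{[1][z-n_0]}{[1+w][z-b_0]}\,F(B(n,b),\{z\}).\tag{11}$$
This also holds when $z$ has colour $0$, because then $z=b_0-1$.

Let $e_0=(1,0,\dots,0)$. The possible central spins are $n'=c+we_0$ and $n''=a-(1-w)e_0$. Put $\sigma=s-c_0$ and $\rho=t-c_0$. If $s$ has nonzero colour, (6) gives
$$G(a,n',c)=\frac{[1-w][\sigma+1]}{[1][\sigma+1-w]},\qquad G(a,n'',c)=\frac{[w][\sigma]}{[1][\sigma+1-w]}.$$
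If $s$ has colour $0$, then $\sigma=0$ and there is a single term, with $G=1$. The two displayed expressions then equal $1$ and $0$, so they still give the correct sum.

For $b=c$ we obtain
$$W=\frac{[1-w][\sigma+1][\rho-w][\sigma-\rho]+[w][\sigma][\sigma-\rho+1][\rho-w+1]}{[1+w][\rho][\sigma+1-w][\sigma-\rho]}.$$
Write $[\alpha\pm\beta]=[\alpha+\beta][\alpha-\beta]$. Apply the three-term identity
$$[z_1\pm z_2][z_3\pm z_4]+[z_1\pm z_4][z_2\pm z_3]=[z_1\pm z_3][z_2\pm z_4]$$
with $z_2=(\sigma-w)/2$, $z_3=(\sigma+w)/2$, $z_4=z_2+1$ and $z_1=\rho-z_3$. The numerator becomes $[1][\rho][\sigma+1-w][\sigma-\rho+w]$. This gives the first formula in (4).

For $b\ne c$, we have $\widehat B(a,b)=\{t\}$ and $\widehat B(b,d)=\{s\}$, and only $n=n''$ contributes. For every colour of $s$,
$$G(a,n,c)=\frac{[w][s-a_0]}{[1][s-n_0]}.$$
By (11),
$$W=\frac{[w]}{[1+w]}\,\frac{[s-a_0]}{[s-b_0]}\,F(B(a,b),\{s\})=\frac{[w]}{[1+w]}\,f(t-s),$$
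whether or not $t$ has colour $0$. This is the second formula.

**Part (b).** Suppose $x_i'=x_{i+1}$, with the rapidities otherwise generic. Let $\Phi_i$ delete $a^i$ and merge the two rapidity pairs into $(x_i,x_{i+1}')$. The result is zero if the merged step is not admissible.

When $\ell(a,n)=0$ we have $V(a,n)=\delta_{an}$. So $U_i$ sends $(a,c,d)$ to $(a,a,d)$ with amplitude $1$. Thus $U_i$ is $\Phi_i$ followed by the insertion of an empty step.

By (2) and (3), $R$ moves an empty step past any other step with amplitude $1$. Hence (10) becomes
$$\Phi_2R_1R_2=R_1\Phi_1,\qquad \Phi_1R_2R_1=R_1\Phi_2 .$$
By regularity, these identities persist when the steps have integer $\ell$, provided the crossing lines have generic relative position. Apply them repeatedly to merge the $I$ unit lines and then the $J$ unit lines. Taking matrix elements gives (b). ∎

## 6. Proof of Corollary 3

Take $[u]=q^u-q^{-u}$, put $\xi_0=0$, and let $q^{\xi_i-\xi_j}\to\infty$ for all $i<j$. Then $f(s-t)$ tends to $q$ if $s$ has the smaller colour, and to $q^{-1}$ if it has the larger one. Write $k=k(a,n)$ and $k'=k(n,c)$. When the three pairs are admissible, (6) tends to
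$$G^\infty=q^{\ell K'-K\ell'}\ q^{Q(k,k')-Q(k',k)}\ \frac{[\ell]_K[\ell']_{K'}}{[\ell+\ell']_{K+K'}}\prod_{j\ge1}\frac{[k_j+k_j']!}{[k_j]![k_j']!},$$
where $Q$ involves only the colours $j\ge1$.

Identify a spin of given level with $\mathbf a=(\varepsilon_j(a_j-\xi_j))_{j\ge1}$. Converting Pochhammer symbols to brackets gives
$$V^{BS}_{q^{-\ell}}(\mathbf a,\mathbf b)=(-1)^Kq^{Q(\mathbf a,\mathbf b)-Q(\mathbf b,\mathbf a)}\frac{[\ell]_K}{\prod_j[k_j]!}.$$
Therefore $G^\infty=q^{\ell K'-K\ell'}G^{BS}$, where $G^{BS}$ is built from $V^{BS}$.

In every term of either sum in (5), the two extra exponents add up to
$$I\,K(b,d)-J\,K(a,b)+u\big(K(a,c)-K(b,d)\big).$$
This does not depend on $n$, so it cancels. Hence $V^{BS}$ satisfies the star–star relation. For $N=0$, with multiplicative rapidities $q^x,q^{x'},q^y,q^{y'}$, this is the identity conjectured in [BS]. Section 4 then gives the Yang–Baxter equation.

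For distinct colours, the weights (4) tend to $q^{\pm w}[1]/[1+w]$ and $q^{\mp1}[w]/[1+w]$. For equal colours they are unchanged. These are the Perk–Schultz weights of $U_q(\widehat{gl}(M|N))$ in stochastic gauge. Theorem 2(b) identifies the limit of $W$ with their fusion. ∎

## 7. The obstruction outside type A

Any face weight can be written as a star if the central spin may simply encode the four corners. So the general suggestion of [BS] has content only when some structure is required. We require one property of their construction: the edge $(a,n)$ becomes $\delta_{an}$ when its two rapidities coincide. This holds for their weights and for (1).

Let $q$ be transcendental and let $\mathfrak g$ be a simple Lie algebra. Let $\mathcal M$ be a finite-dimensional type 1 $U_q(\mathfrak g)$-module whose weights are all $\le\lambda$, where $\lambda\ne0$ and $\dim\mathcal M_\lambda=1$. Let $\check R(u)$ be operators on $\mathcal M\otimes\mathcal M$ that commute with $U_q(\mathfrak g)$ and are the identity on $\mathcal M_\lambda\otimes\mathcal M_\lambda$. The normalized $R$-matrix of any nontrivial irreducible finite-dimensional type 1 module of a quantum affine algebra is of this kind.

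A *gauge transform* of $\check R$ is $\Gamma_1\check R\,\Gamma_2$, where the $\Gamma_i$ are invertible and scalar on each $\mathcal M_\mu\otimes\mathcal M_\nu$. This allows external fields, changes of gradation and Cartan twists.

**Definition.** The family $\check R$ has a *Bazhanov–Sergeev form* if there is a basis $(v_s)_{s\in S}$ of $\mathcal M$, with $S\subset\mathbb Z^r$ for some $r$, in which a gauge transform of $\check R(u)$ is
$$v_{a-c}\otimes v_{c-d}\ \mapsto\ \sum_b w_5(b,d)\,w_6(a,c)\sum_nw_1(a,n)w_2(n,b)w_3(n,c)w_4(n,d)\ \ v_{a-b}\otimes v_{b-d}.$$
The six complex-valued functions $w_i$ may depend arbitrarily on $u$. The formula must hold in particular at one value of $u$ where $w_1(a,n)=\delta_{an}$.

**Theorem 4.** If $\check R$ has a Bazhanov–Sergeev form, then $\mathfrak g=sl_n$ and $\lambda$ is a multiple of $\omega_1$ or $\omega_{n-1}$. Consequently:

- (i) No nontrivial irreducible finite-dimensional module has such a form if the affine type is not $A_n^{(1)}$ or $A_2^{(2)}$.
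- (ii) In untwisted type, a Kirillov–Reshetikhin module has one if and only if it is a symmetric power of the vector representation of $U_q(\widehat{sl}_n)$ or of its dual.

*Proof.* **Step 1: a weight basis with commutation relations.** Let $R_0$ be the gauge transform at the value where $w_1=\delta$, and let $\mathcal K$ be its kernel. For fixed $a,d$, the matrix element of $R_0$ is a function of $b$ times a function of $c$. So $R_0$ preserves each space $\operatorname{span}\{v_s\otimes v_t: s+t=\text{const}\}$ and has rank at most one on it. Thus $v_s\otimes v_t$ and $v_t\otimes v_s$ are linearly dependent modulo $\mathcal K$.

Consider the algebraic group
$$\mathcal G=\{g\in GL(\mathcal M):(g\otimes g)\mathcal K=\mathcal K\}.$$
It contains the torus $T$ defined by the weight grading, and the torus $T'$ that acts on $v_s$ by the character $s$. These characters are distinct, so a maximal torus $T''\supset T'$ of $\mathcal G$ is diagonal in the basis $(v_s)$.

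Maximal tori are conjugate, so $T\subset gT''g^{-1}$ for some $g\in\mathcal G$. The vectors $gv_s$ are then weight vectors and satisfy the same dependences. The gauge only rescales tensor products of weight vectors, so the dependences also hold modulo $\ker\check R$.

**Step 2: extremal vectors.** Let $L(\mu)$ denote the irreducible module of highest weight $\mu$. The module $L(2\lambda)$ occurs once in $\mathcal M\otimes\mathcal M$, and $\check R$ does not kill it. So the projection $\pi$ onto it vanishes on $\ker\check R$.

For $w$ in the Weyl group, $\mathcal M_{w\lambda}$ is one-dimensional and lies in $L(\lambda)$. Every weight basis therefore contains the extremal vectors, up to scalars. Hence, for any extremal vectors $\phi,\psi$ of $L(\lambda)$,
$$\pi(\phi\otimes\psi)\ \text{ and }\ \pi(\psi\otimes\phi)\ \text{ are linearly dependent.}\tag{12}$$

**Step 3: first order in $q-1$.** Condition (12) is the vanishing of minors with entries in $\mathbb Q(q)$. Since $q$ is transcendental, it also holds for $q=e^\hbar$ with $\hbar$ formal.

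At $\hbar=0$, the map $\pi$ is multiplication in the ring $\mathcal A=\bigoplus_\mu L(\mu)$ of functions on the base affine space of the simply connected group. We use the standard facts that $\mathcal A$ is a unique factorization domain graded by dominant weights, and that $\mathfrak g$ acts on it by derivations.

The braiding acts on $L(2\lambda)$ by a scalar. It is the flip composed with
$$1+\hbar\Big(\Omega_{\mathfrak h}+\sum_{\beta>0}c_\beta\,e_\beta\otimes f_\beta\Big)+O(\hbar^2),$$
where $\Omega_{\mathfrak h}\in\mathfrak h\otimes\mathfrak h$ and all $c_\beta\ne0$; see [CP]. For the opposite coproduct, exchange the tensor factors.

Both vectors in (12) reduce to $\phi\psi\ne0$, so their ratio is $1+O(\hbar)$. Apply the braiding and then $\pi$ to $\phi\otimes\psi$, and compare terms of order $\hbar$. This gives
$$\sum_{\beta>0}c_\beta\,(e_\beta\phi)(f_\beta\psi)\in\mathbb C\,\phi\psi\quad\text{in }\mathcal A.\tag{13}$$

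**Step 4: factorization.** Write $\lambda=\sum_j\lambda_j\omega_j$, and let $\Delta_{w\omega_j}\in L(\omega_j)$ be extremal vectors. They are irreducible in $\mathcal A$, because $\omega_j$ is not a sum of two nonzero dominant weights.

Fix $i$ with $\lambda_i>0$ and $w$ with $(w\lambda,\alpha_i)>0$. Take
$$\phi=\prod_j\Delta_{s_i\omega_j}^{\lambda_j},\qquad \psi=\prod_j\Delta_{w\omega_j}^{\lambda_j}.$$
The weight of $\phi$ is $\lambda-\lambda_i\alpha_i$, so $e_\beta\phi=0$ for positive $\beta\ne\alpha_i$. Also, $e_i\phi$ is a nonzero multiple of $\phi\,\Delta_{\omega_i}/\Delta_{s_i\omega_i}$. So (13) reads
$$\Delta_{\omega_i}\,f_i\psi=c\,\Delta_{s_i\omega_i}\,\psi$$
for a scalar $c$. Since $f_i\psi\ne0$, we have $c\ne0$. Hence $\Delta_{\omega_i}$ divides $\psi$, and by degree it is proportional to $\Delta_{w\omega_i}$. We have shown that
$$\lambda_i>0\ \text{ and }\ (w\lambda,\alpha_i)>0\quad\Longrightarrow\quad w\omega_i=\omega_i.\tag{14}$$

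**Step 5: root systems.** Let $\lambda_i>0$. Taking $w=s_\beta$ in (14) shows that every root $\beta$ orthogonal to $\alpha_i$ is orthogonal to $\omega_i$.

Outside type A, the roots orthogonal to a given root span its orthogonal hyperplane, as this list shows.

| Root system | Roots orthogonal to a given root |
|---|---|
| $B_n$ | $A_1\times B_{n-2}$ or $B_{n-1}$ |
| $C_n$ | $A_1\times C_{n-2}$ or $C_{n-1}$ |
| $D_n$, $n\ge4$ | $A_1\times D_{n-2}$ |
| $E_6,\ E_7,\ E_8$ | $A_5,\ D_6,\ E_7$ |
| $F_4$ | $B_3$ or $C_3$ |
| $G_2$ | $A_1$ |

In these types $\omega_i$ would be proportional to $\alpha_i$. This is impossible, because a neighbouring simple root is orthogonal to $\omega_i$ but not to $\alpha_i$. So $\mathfrak g=sl_n$.

For $1<i<n-1$, the root $\alpha_{i-1}+\alpha_i+\alpha_{i+1}$ is orthogonal to $\alpha_i$ but not to $\omega_i$. So only $\lambda_1$ and $\lambda_{n-1}$ can be nonzero.

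Suppose both are nonzero and $n\ge3$. Choose $w$ with $w\alpha_{n-1}=\alpha_1$. By (14), $w\omega_1=\omega_1$. Then $(\omega_1,\alpha_1)=(\omega_1,\alpha_{n-1})=0$, a contradiction. This proves the main assertion.

For (i), delete the affine node. The remaining algebra $\mathfrak g$ has type A only for $A_n^{(1)}$ and $A_2^{(2)}$.

For (ii), it remains to prove existence. For the $k$-th symmetric power, use the limit in §6 with $N=0$ and $I=J=k$. At $u=0$ the first edge is $\delta_{an}$, and the denominators $[k]_K$ and $[2k]_K$ that occur are nonzero. The dual module follows by the diagram automorphism. ∎

**Scope.** Theorem 4 does not treat $A_2^{(2)}$ or superalgebras, and it does not exclude looser notions of an Ising-type formulation. For example, exterior powers of $gl_N$ occur in Theorem 2 as the sector $k_0=0$ of the gl(1|N) model. In that sector the weight of the highest-weight vertex vanishes at $u=0$, so the normalization required above fails.

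## References

- [ABW] A. Aggarwal, A. Borodin, M. Wheeler, *Colored fermionic vertex models and symmetric functions*, arXiv:2101.01605, Theorem 4.3.2.
- [BKS] V. Bazhanov, A. Kels, S. Sergeev, *Comment on star–star relations in statistical mechanics and elliptic gamma-function identities*, J. Phys. A 46 (2013).
- [BM] G. Bosnjak, V. Mangazeev, *Construction of R-matrices for symmetric tensor representations related to $U_q(\widehat{sl}_n)$*, J. Phys. A 49 (2016).
- [BS] V. Bazhanov, S. Sergeev, *An Ising-type formulation of the six-vertex model*, arXiv:2205.10708.
- [CP] V. Chari, A. Pressley, *A Guide to Quantum Groups*, Cambridge University Press, 1994.
- [De] S. Derkachov, *Factorization of the R-matrix. I*, arXiv:math/0503396.
- [DF] T. Deguchi, A. Fujii, *IRF models associated with representations of the Lie superalgebras gl(m|n) and sl(m|n)*, Mod. Phys. Lett. A 6 (1991).
- [DJKMO] E. Date, M. Jimbo, A. Kuniba, T. Miwa, M. Okado, *Exactly solvable SOS models II*, Adv. Stud. Pure Math. 16 (1988).
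- [HLNR] M. Hallnäs, E. Langmann, M. Noumi, H. Rosengren, *Higher order deformed elliptic Ruijsenaars operators*, Comm. Math. Phys. 392 (2022).
- [JKMO] M. Jimbo, A. Kuniba, T. Miwa, M. Okado, *The $A_n^{(1)}$ face models*, Comm. Math. Phys. 119, 543–565.
- [Ka] R. Kashaev, *Matrix star-triangle relations*, arXiv:2611.20056.
- [KMMO] A. Kuniba, V. Mangazeev, S. Maruyama, M. Okado, *Stochastic R matrix for $U_q(A_n^{(1)})$*, Nucl. Phys. B 913 (2016).
- [KN] Y. Kajihara, M. Noumi, *Multiple elliptic hypergeometric series: an approach from the Cauchy determinant*, arXiv:math/0306219.
- [Ku] A. Kuniba, *Remarks on $A_n^{(1)}$ face weights*, arXiv:1711.02984.
- [O] M. Okado, *Solvable face models related to the Lie superalgebra sl(m|n)*, Lett. Math. Phys. 22 (1991).
- [Y] M. Yamazaki, *Root-of-unity limit of the $A_{n-1}$ lens elliptic gamma function solution of the star-star relation*, arXiv:2610.41438.
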